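\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\co}{\mathfrak{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\St}{\mathrm{St}}

\title[Conjugation representations over local rings]{On the conjugation representation of general linear and Chevalley groups over principal ideal local rings of finite length}
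\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite principal ideal local ring and let $G$ be $\GL_n(R)$ or $\SL_n(R)$. We prove that every irreducible complex representation of $G$ which is trivial on the center occurs in the action of $G$ on itself by conjugation. There is no restriction on $n$, on the length of $R$ or on the residue field. This answers in all degrees a question of Hain and Tiep, which was settled in degree two, for most $R$, by Tiep and by Monteiro and Stasinski. We prove the same for all simply connected Chevalley groups when the residue characteristic exceeds twice the Coxeter number. For these groups one conjugacy class suffices, and so does the tensor square of one irreducible representation. No classification of the irreducible representations is used.
\end{abstract}

\maketitle

\section{Introduction}

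Let $\co$ be the ring of integers of a non-archimedean local field, with uniformizer $\varpi$ and residue field $k$ of order $q$ and characteristic $p$. For $\ell\geq 1$ put $\co_\ell=\co/\varpi^\ell\co$. These rings are precisely the finite commutative principal ideal local rings. For a split reductive group scheme $\G$ over $\co$, the finite groups $\G(\co_\ell)$ account for all the smooth irreducible representations of the compact group $\G(\co)$. When $\ell\geq 2$ and the rank is large, no explicit list of these representations is available. In this article we study a question that concerns all of them at once.

The \emph{conjugation representation} of a finite group $G$ is the complex permutation representation given by the action of $G$ on itself by conjugation. It is the sum of the representations $\ind_{C_G(g)}^G(\mathbf 1)$, one for each conjugacy class. Thus an irreducible representation $\rho$ occurs in it if and only if some centralizer $C_G(g)$ fixes a non-zero vector of $\rho$. The multiplicity of $\rho$ is the sum of the corresponding row of the character table. Every constituent is trivial on the center of $G$. Roth \cite{Roth} conjectured the converse, and Formanek \cite{Formanek} showed that it fails in general. Deciding for which groups it holds is often called Passman's problem \cite{Passman}. It holds for the symmetric groups \cite{Frumkin}. Heide, Saxl, Tiep and Zalesski \cite{HSTZ} proved it for the finite simple groups of Lie type, apart from one family of unitary groups.

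For congruence quotients the question was raised by Hain \cite{Hain}, in his work on Hecke operators and iterated Shimura integrals. Tiep \cite{Tiep} answered it for $\SL_2(\mathbb Z/p^\ell\mathbb Z)$ with $p\geq5$, and asked about the remaining primes. Monteiro and Stasinski \cite{MS} settled these primes, and also treated $\GL_2(\co_\ell)$ and $\SL_2(\co_\ell)$ for odd $p$. To our knowledge, no group of higher rank has been treated for $\ell\geq2$. We prove the following.

\begin{thm}\label{thm:main}
Let $G$ be $\GL_n(\co_\ell)$ or $\SL_n(\co_\ell)$, where $n\geq2$, $\ell\geq1$ and $\co$ are arbitrary. Every irreducible representation of $G$ that is trivial on the center occurs in the conjugation representation of $G$.
\end{thm}

The conjugation representation of a direct product is the tensor product of those of the factors. Hence we obtain at once:

\begin{corollary}
The same holds for $\GL_n(R)$ and $\SL_n(R)$ over every finite commutative principal ideal ring $R$. In particular it holds for $\SL_n(\mathbb Z/M\mathbb Z)$ for all $n,M\geq 2$.
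\end{corollary}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Our use of a regular unipotent element is suggested by the study of degenerate Gelfand--Graev modules of $\GL_2(\co_\ell)$ by Gupta and Singla \cite{GS}. These modules are induced from characters of the upper unitriangular group. The analysis in \cite{GS} first removes the constituents that come from smaller length after a twist. It then restricts to a congruence subgroup, which imposes linear conditions on the matrices attached to the remaining constituents, and finishes with Mackey theory. The most degenerate module, taken with trivial central character, is the permutation module on the class of a regular unipotent element. By \cite{GS}, for odd $p$ it contains all split semisimple representations with trivial central character, no cuspidal ones, and in general only some of the split non-semisimple ones.

Our argument in degree $n$ has a similar outline, with the centralizer of a regular unipotent element in place of the unitriangular group. The new point is that, when this centralizer is in general position, the \emph{last} congruence subgroup already decides the matter (Lemma~\ref{lem:transversal}). The two difficult families of \cite{GS} turn out to be the only obstacles in any degree. We call their members \emph{exceptional} (Definition~\ref{def:exceptional}).

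\begin{thm}\label{thm:unipotent}
Let $N=E_{12}+E_{23}+\dots+E_{n-1,n}$. Every non-exceptional irreducible representation of $\GL_n(\co_\ell)$ that is trivial on the center occurs in the permutation representation on the conjugacy class of $1+N$.
\end{thm}

See Section~\ref{sec:unipotent} for the proof. The exceptional representations are reached mostly by deforming $1+N$. The method also applies to other root systems.

\begin{thm}\label{thm:chevalley}
Let $\G$ be a simply connected Chevalley group scheme whose root system is irreducible with Coxeter number $h$. Assume $p>2h$, and let $G=\G(\co_\ell)$ with $\ell\geq1$.
\begin{enumerate}
\item There is a conjugacy class of $G$ whose permutation representation contains every irreducible representation of $G$ that is trivial on the center.
\item The quotient of $G$ by its center has an irreducible representation $\pi$ such that $\pi\otimes\pi$ contains every irreducible representation of this quotient.
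\end{enumerate}
\end{thm}

For $\ell=1$ this follows from \cite{HSTZ}, with $\pi$ the Steinberg representation, and we use that case. For $\G=\SL_2$, part (1) gives Tiep's theorem. Tensor products in degree two are studied in \cite{GHS}. Theorem~\ref{thm:chevalley} is proved in Section~\ref{sec:chevalley}. Outside type $A$ we do not treat the primes $p\leq 2h$. Finally, Section~\ref{sec:example} shows that Theorem~\ref{thm:main} fails for some finite local rings that are not principal.

\section{Preliminaries}\label{sec:prelim}

All representations are complex and finite dimensional, and a character is a one-dimensional representation. A bar denotes reduction modulo $\varpi$. We fix a non-trivial character $\psi$ of the additive group of $k$. Every character of a finite dimensional $k$-vector space is $\psi\circ\xi$ for a unique linear form $\xi$.

\subsection{Levels and orbits}
Let $\G$ be $\GL_n$ or a group as in Theorem~\ref{thm:chevalley}, and let $\Z$ be its center. We write $\G_m=\G(\co_m)$, and likewise for subgroup schemes. The Lie algebra $\g$ of $\G$ over $k$ carries a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$. We take $\tr(XY)$ for $\GL_n$ and the Killing form otherwise.

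Let $\K^j$ be the kernel of $\G_m\to\G_j$. For $1\leq j<m$ there is a surjective homomorphism $\K^j\to\g$ with kernel $\K^{j+1}$, which we call the \emph{leading term}. For $\GL_n$ it is $1+\varpi^jY\mapsto\bar Y$. If $x\in\K^i$ and $y\in\K^j$ have leading terms $W$ and $Y$, and $i+j<m$, then $xyx^{-1}y^{-1}$ lies in $\K^{i+j}$ and has leading term $[W,Y]$. For $m\geq2$ the characters of $\K^{m-1}\subset\G_m$ are
\[
\psi_X(y)=\psi(\langle X,Y\rangle),\qquad X\in\g,
\]
where $Y$ is the leading term of $y$.

The \emph{level} of an irreducible representation $(\rho,V)$ of $\G_\ell$ is the least $m\geq1$ such that $\rho$ factors through $\G_m$. Suppose $m\geq2$, and let $V_X$ be the $\psi_X$-eigenspace of $\K^{m-1}$. By Clifford theory the $X$ with $V_X\neq0$ form a single non-zero $\G(k)$-orbit, the \emph{orbit} of $\rho$ (compare \cite{Hill}). An element $x\in\G_m$ maps $V_X$ onto $V_{\mathrm{Ad}(\bar x)X}$. So if $C$ is a subgroup of $\G_m$ and $C_X$ is the stabilizer of $X$ in $C$, then
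\begin{equation}\label{eq:induced}
\ind_{C_X}^{C}V_X\ \text{ is a subrepresentation of }\ \rho|_C .
\end{equation}

\subsection{Transversal subgroups}
\begin{definition}
Let $m\geq2$ and $X\in\g$. A subgroup $C$ of $\G_m$ containing $\Z_m$ is \emph{transversal} to $X$ if every element of $C_X$ outside $\Z_m(C\cap\K^{m-1})$ has the form $zy$, where $z\in\Z_m$, $y\in\K^j$ with $1\leq j\leq m-2$, and the leading term of $y$ does not commute with $X$.
\end{definition}

The next proof uses the familiar device of forcing a trace to vanish by means of commutators.

\begin{lemma}\label{lem:transversal}
Let $(\rho,V)$ be an irreducible representation of $\G_m$ of level $m\geq2$. Let $C$ be transversal to an element $X$ of the orbit of $\rho$. Let $\phi$ be a character of $C$ which agrees with the central character of $\rho$ on $\Z_m$ and with $\psi_X$ on $C\cap\K^{m-1}$. Then $\phi$ occurs in $\rho|_C$.
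\end{lemma}

\begin{proof}
Let $y\in\K^j$, $1\leq j\leq m-2$, have leading term $Y$ with $[Y,X]\neq0$. Choose $W\in\g$ with $\psi(\langle W,[Y,X]\rangle)\neq1$, and $x\in\K^{m-1-j}$ with leading term $W$. Both $x$ and $y$ lie in $\K^1$, so they preserve $V_X$. Their commutator lies in $\K^{m-1}$. Hence
\[
\tr(y\mid V_X)=\tr(xyx^{-1}\mid V_X)=\psi(\langle X,[W,Y]\rangle)\,\tr(y\mid V_X).
\]
Since $\langle X,[W,Y]\rangle=\langle W,[Y,X]\rangle$, this trace is zero.

Therefore the trace function of $C_X$ on $V_X$ vanishes outside $D=\Z_m(C\cap\K^{m-1})$. The group $D$ acts on $V_X$ by $\phi$. So $\phi|_{C_X}$ occurs in $V_X$ with multiplicity $|D|\dim V_X/|C_X|>0$. The lemma follows from \eqref{eq:induced} and Frobenius reciprocity.
\end{proof}

\subsection{Regular elements and twists}\label{sec:twists}
From here until the end of Section~\ref{sec:main} we take $\G=\GL_n$. A matrix $g\in M_n(\co_\ell)$ is \emph{regular} if $\bar g$ has a cyclic vector. Then $A=\co_\ell[g]$ has the basis $1,g,\dots,g^{n-1}$ and is a direct summand of $M_n(\co_\ell)$. By Nakayama's lemma $\co_\ell^n$ is free of rank one over $A$. Hence the centralizer of $g$ in $\G_\ell$ is $A^\times$. Every algebra $\co_\ell[t]/(f)$ with $f$ monic of degree $n$ arises in this way, through its action on itself.

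\begin{corollary}\label{cor:transversal}
Let $\rho$ be an irreducible representation of $\G_\ell$ of level $m\geq2$, and let $A=\co_\ell[g]$ with $g$ regular. Let $X$ be an element of the orbit of $\rho$ that commutes with no non-scalar element of $\bar A$. Let $\phi$ be a character of $A^\times$ which agrees with the central character of $\rho$ on $\Z_\ell$ and satisfies
\[
\phi(1+\varpi^{m-1}y)=\psi(\tr(X\bar y))\qquad(y\in A).
\]
Then $\phi$ occurs in $\rho|_{A^\times}$.
\end{corollary}

\begin{proof}
The character $\phi$ is trivial on $1+\varpi^mA$, so we may assume $\ell=m$. An element of $A^\times$ that fixes $X$ has scalar reduction. If it is not itself scalar, it equals $z(1+\varpi^jy)$ with $z\in\Z_m$, $1\leq j\leq m-1$, and $y$ a linear combination of $g,\dots,g^{n-1}$ with $\bar y\neq0$. Such a $\bar y$ does not commute with $X$. Thus $A^\times$ is transversal to $X$, and Lemma~\ref{lem:transversal} applies.
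\end{proof}

A \emph{twist} of $\rho$ is a representation $\rho\otimes(\chi\circ\det)$, where $\chi$ is a character of $\co_\ell^\times$. The \emph{conductor} of $\chi$ is the least $c\geq1$ such that $\chi$ is trivial on $1+\varpi^c\co_\ell$. A twist is \emph{minimal} if its level $m$ is as small as possible. If $m\geq2$, further twisting by characters of conductor at most $m$ adds an arbitrary scalar to the orbit. In particular the orbit of a minimal twist is not scalar.

\begin{definition}\label{def:exceptional}
An irreducible representation of $\GL_n(\co_\ell)$ is \emph{exceptional} if it has a minimal twist $\rho'$ of one of the following kinds.
\begin{enumerate}
\item[(a)] The level of $\rho'$ is at least two and its orbit consists of nilpotent matrices of rank one.
\item[(b)] We have $n=2$ and $\rho'$ is cuspidal. This means that $\rho'$ is inflated from a cuspidal representation of $\GL_2(k)$, or that it has level at least two and the matrices in its orbit have no eigenvalue in $k$.
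\end{enumerate}
\end{definition}

\section{Proof of Theorem~\ref{thm:unipotent}}\label{sec:unipotent}

Let $\U$ be the upper unitriangular group and put $C_\ell=1+N\co_\ell[N]\subset\U_\ell$. The centralizer of $1+N$ is $\Z_\ell\times C_\ell$. Since the determinant is trivial on $C_\ell$, it suffices to find a non-zero $C_\ell$-fixed vector in a minimal twist of the given representation. We consider level one and higher level separately.

\subsection{Level one}
For $S\subset\{1,\dots,n-1\}$ define a character of $\U(k)$ by $\psi_S(x)=\psi(\sum_{i\in S}x_{i,i+1})$. The representations induced from the $\psi_S$ are the degenerate Gelfand--Graev modules of $\GL_n(k)$, see \cite{Zelevinsky}. We write $\U_{ij}$ for the root subgroup $1+kE_{ij}$.

\begin{lemma}\label{lem:dgg}
Let $\pi$ be a representation of $\GL_n(k)$ that contains $\psi_S$, where $|S|\neq1$. Then $\pi$ has a non-zero $C_1$-fixed vector.
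\end{lemma}

\begin{proof}
The case $S=\emptyset$ is clear, so let $|S|\geq2$. We use induction on $n$. If $n=3$, then $\psi_S$ is conjugate under the diagonal torus to $x\mapsto\psi(x_{12}-x_{23})$, which is trivial on $C_1$.

Let $n\geq4$, and let $L=\U_{1n}\cdots\U_{n-1,n}\cong k^{n-1}$ be the last column of $\U(k)$. If $n-1\notin S$, then the representation $\pi^L$ of $\GL_{n-1}(k)$ contains $\psi_S$. The group $C_1$ lies in the product of $L$ with the corresponding group in degree $n-1$, so induction applies.

Suppose that $n-1\in S$. Let $\pi_i$ be the subspace on which $L$ acts by $x\mapsto\psi(x_{in})$. The space $\pi_{n-1}$ is stable under the group $P$ of matrices in $\GL_{n-1}(k)$ with last row $(0,\dots,0,1)$. Since $|S|\geq2$, the unitriangular subgroup of $P$ acts non-trivially on $\pi_{n-1}$. This subgroup lies in the normal closure of $\U_{12}$ in $P$. Indeed, that closure contains $\U_{ij}$ for all distinct $i,j\leq n-2$, and hence $\U_{i,n-1}=[\U_{ij},\U_{j,n-1}]$. So $\U_{12}$ acts non-trivially on $\pi_{n-1}$.

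Conjugating by the transposition $(2,n-1)$, we find that $\U_{1,n-1}$ acts non-trivially on $\pi_2$. The matrices $\mathrm{diag}(b,1,\dots,1)$ preserve $\pi_2$ and permute the non-trivial characters of $\U_{1,n-1}$ transitively. Hence there is $0\neq v\in\pi_2$ with $(1+aE_{1,n-1})v=\psi(-a)v$ for all $a\in k$. Since
\[
1+aN^{n-2}+bN^{n-1}=(1+aE_{2n}+bE_{1n})(1+aE_{1,n-1}),
\]
the vector $v$ is fixed by $C'=1+N^{n-2}k[N]$. The group $C_1$ normalizes $L$, and $C'$ is exactly the stabilizer in $C_1$ of the character $x\mapsto\psi(x_{2n})$. So the vectors $xv$, for $x\in C_1/C'$, lie in distinct eigenspaces of $L$. Their sum is non-zero and is fixed by $C_1$.
\end{proof}

\begin{proposition}\label{prop:levelone}
Let $\pi$ be an irreducible representation of $\GL_n(k)$, assumed non-cuspidal if $n=2$. Then $\pi$ has a non-zero $C_1$-fixed vector.
\end{proposition}

\begin{proof}
We use standard Harish-Chandra theory for $\GL_n(k)$, see \cite{Zelevinsky}. Suppose that the cuspidal support of $\pi$ has $r$ blocks. Cuspidal representations are generic, so $\pi$ contains some $\psi_S$ with $|S|=n-r$. By Lemma~\ref{lem:dgg} we may assume that $n-r=1$. Then $n\geq3$, and the blocks can be ordered as $(2,1,\dots,1)$.

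The Harish-Chandra restriction of $\pi$ to $\GL_3(k)\times\GL_1(k)^{n-3}$ has a constituent whose first factor has cuspidal support on $\GL_2(k)\times\GL_1(k)$. A representation parabolically induced from an irreducible cuspidal representation of this Levi subgroup is irreducible and generic. Hence $\pi$ contains $\psi_{\{1,2\}}$, and Lemma~\ref{lem:dgg} applies again.
\end{proof}

\subsection{Higher level}
\begin{proposition}\label{prop:linear}
Let $X\in M_n(k)$ be neither a scalar nor the sum of a scalar and a nilpotent matrix of rank one. If $n=2$, assume that $X$ has an eigenvalue in $k$. Then there is a regular nilpotent matrix $N'\in M_n(k)$ such that
\begin{enumerate}
\item $\tr(XN'^{\,i})=0$ for all $i\geq1$;
\item no non-scalar element of $k[N']$ commutes with $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $X-\lambda$ has rank one for some $\lambda\in k$. This always holds if $n=2$. In a suitable basis $X=\lambda+\mu E_{11}$ with $\mu\neq0$. Take $N'=N$. Then (1) is clear. If $0\neq Y\in Nk[N]$, then $[E_{11},Y]=E_{11}Y\neq0$, which gives (2).

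Now let $n\geq3$, and let $X-\lambda$ have rank at least two for all $\lambda\in k$. We claim that there is a basis with
\begin{equation}\label{eq:basis}
Xe_1=e_{n-1},\qquad Xe_2=e_n.
\end{equation}
Decompose $k^n$ into cyclic blocks according to the invariant factors of $X$, and let $v$ generate a block of the largest dimension $d$. If $n=3$, the rank hypothesis forces $d=3$, and we take the basis $v,Xv,X^2v$. If $n\geq4$, it suffices to find $w$ such that $v,Xv,w,Xw$ are linearly independent. For $d\geq4$ take $w=X^2v$. For $d=3$ take $w=Xv+y$, with $y\neq0$ in another block. For $d=2$ the rank hypothesis gives a second block of dimension two, and we let $w$ generate it. This proves the claim.

In the basis \eqref{eq:basis}, put
\[
N_0=\sum_{i=2}^{n-1}E_{i,i+1},\qquad N'=N_0+\sum_{j=2}^{n-1}\xi_jE_{1j},\qquad \xi_j=-\tr(XN_0^{\,n-j}).
\]
Let $\xi$ be the row vector $(0,\xi_2,\dots,\xi_{n-1},0)$. Since $N_0e_1=0$ and $\xi e_1=0$, we have $N'^{\,i}=N_0^i+e_1\xi N_0^{i-1}$. Therefore
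\[
\tr(XN'^{\,i})=\tr(XN_0^i)+\xi N_0^{i-1}e_{n-1}.
\]
For $1\leq i\leq n-2$ the last term is $\xi_{n-i}$, so the sum is zero. For $i\geq n-1$ both terms vanish. This proves (1). Moreover $\xi_2=-\tr(XE_{2n})=-1$, so $N'$ is regular nilpotent.

Suppose that $Y\in N'k[N']$ commutes with $X$. From $Ye_1=0$ we get $Ye_{n-1}=XYe_1=0$. Hence $Y$ is a multiple of $N'^{\,n-1}$, that is, of $E_{1n}$. Then $Ye_2=0$, so $Ye_n=XYe_2=0$ and $Y=0$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unipotent}]
Let $\rho'$ be a minimal twist of the given representation, of level $m$. If $m=1$, apply Proposition~\ref{prop:levelone}. If $m\geq2$, then by \S\ref{sec:twists} the matrices in the orbit of $\rho'$ satisfy the hypotheses of Proposition~\ref{prop:linear}. All regular nilpotent matrices over $k$ are conjugate, so some $X$ in the orbit satisfies (1) and (2) with $N'=N$.

Put $A=\co_\ell[N]$. Let $\phi$ be the character of $A^\times=\Z_\ell\times C_\ell$ that is trivial on $C_\ell$ and equals the central character of $\rho'$ on $\Z_\ell$. If $y\in A$ has constant term $a$, then by (1)
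\[
\phi(1+\varpi^{m-1}y)=\psi(\bar a\,\tr X)=\psi(\tr(X\bar y)).
\]
By Corollary~\ref{cor:transversal}, $\phi$ occurs in $\rho'$. So $\rho'$ has a non-zero $C_\ell$-fixed vector.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\rho$ be an exceptional irreducible representation of $\G_\ell=\GL_n(\co_\ell)$ that is trivial on the center. Fix a minimal twist $\rho'=\rho\otimes(\chi\circ\det)$ as in Definition~\ref{def:exceptional}. Let $m$ be its level and let $c$ be the conductor of $\chi$. The central character of $\rho'$ is $\chi^n$, so $\chi^n$ is trivial on $1+\varpi^m\co_\ell$. If $p$ divides $n$, then $c$ can be much larger than $m$.

Note that $\rho$ has a non-zero vector fixed by $A^\times$ if and only if $\chi\circ\det$ occurs in $\rho'|_{A^\times}$. The following lemma provides centralizers on which $\chi\circ\det$ has the right level.

\begin{lemma}\label{lem:norm}
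Assume $c\geq m\geq2$. Put $\epsilon=\varpi^{c-m}$ and
\[
A=\co_\ell[t]/\bigl(t^n-\epsilon t^{n-1}-(-1)^n\epsilon\bigr)\subset M_n(\co_\ell).
\]
Then $\det(1+t)=1$. There is a linear form $\xi$ on $\bar A$, with $\xi(\bar t)\neq0$, such that
\[
\chi(\det(1+\varpi^{m-1}y))=\psi(\xi(\bar y))\qquad(y\in A).
\]
Moreover $\xi(1)=\tr X$ for every $X$ in the orbit of $\rho'$.
\end{lemma}

\begin{proof}
For $y\in A$ and $s\in\co_\ell$ write $\det(1+sy)=1+\sum_{i=1}^ns^i\sigma_i(y)$, where the $\sigma_i(y)$ are, up to sign, the coefficients of the characteristic polynomial. We have $\sigma_1(t)=\epsilon$ and $\sigma_n(t)=-\epsilon$, and the other $\sigma_i(t)$ vanish. Hence $\det(1+t)=1$.

If $y\in tA$, then modulo $\epsilon$ the matrix of $y$ in the basis $1,t,\dots,t^{n-1}$ is strictly triangular. So $\epsilon$ divides every $\sigma_i(y)$, and $\det(1+\varpi^my)\in1+\varpi^c\co_\ell$. Now $1+\varpi^mA=(1+\varpi^m\co_\ell)(1+\varpi^mtA)$, and $\chi^n$ is trivial on $1+\varpi^m\co_\ell$. Thus $\chi\circ\det$ is trivial on $1+\varpi^mA$. It therefore defines a character of $(1+\varpi^{m-1}A)/(1+\varpi^mA)\cong\bar A$, which gives $\xi$.

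For $a\in\co_\ell$ we have $\det(1+\varpi^{m-1}at)\equiv1+\varpi^{c-1}a\pmod{\varpi^c}$, because $m\geq2$. As $\chi$ has conductor $c$, this shows that $\xi(\bar t)\neq0$. The last assertion follows by evaluating the central character of $\rho'$ on $1+\varpi^{m-1}\co_\ell$.
\end{proof}

\subsection{Nilpotent orbit of rank one}
\begin{proposition}\label{prop:nilpotent}
In case \textup{(a)} of Definition~\ref{def:exceptional}, there is $g\in\SL_n(\co_\ell)$ whose centralizer in $\G_\ell$ fixes a non-zero vector of $\rho$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $c\geq m$.} Take $A$ and $\xi$ from Lemma~\ref{lem:norm}, and identify $k^n$ with $\bar A$. Let $X$ be the endomorphism $y\mapsto\xi(y)\cdot1$ of $\bar A$. Since $\xi\neq0$ and $\xi(1)=0$, it is nilpotent of rank one. Hence it lies in the orbit of $\rho'$. For $y\in\bar A$ we have $\tr(Xy)=\xi(y)$. If $y$ commutes with $X$, then $y$ preserves the image $k\cdot1$ of $X$, so $y$ is a scalar. By Corollary~\ref{cor:transversal}, $\chi\circ\det$ occurs in $\rho'|_{A^\times}$. We take $g=1+t$.

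\smallskip
\textbf{Case 2: $c<m$.} Now $(\rho,V)$ itself has level $m$, and its orbit contains $X=E_{12}$. Every element of $\SL_n(\co_m)$ lifts to $\SL_n(\co_\ell)$, and the centralizer of a lift maps into the centralizer of the element. So we may assume $\ell=m$. We shall average over the set
\[
\mathcal S=\{g\in\SL_n(\co_m)\mid \bar g=1+N\}.
\]
Let $\mathcal P$ be the set of polynomials $f\in\co_m[t]$ of degree less than $n$ such that $f(0)$ is a unit and $\bar f(N)$ commutes with $X$. For each $g\in\mathcal S$, the map $f\mapsto f(g-1)$ is a bijection from $\mathcal P$ onto the stabilizer of $X$ in the centralizer of $g$. By \eqref{eq:induced}, it suffices to show that one of these stabilizers fixes a non-zero vector of $V_X$. This will follow once we show that
\[
\sum_{f\in\mathcal P}\Sigma(f)\neq0,\qquad\text{where}\quad\Sigma(f)=\sum_{g\in\mathcal S}\tr\bigl(f(g-1)\mid V_X\bigr).
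\]

If $f$ is constant modulo $\varpi^{m-1}$, then $f(g-1)$ acts trivially on $V_X$. Indeed, the center acts trivially and $\tr(XN^i)=0$ for all $i$. For such $f$ we get $\Sigma(f)=|\mathcal S|\dim V_X>0$.

Every other $f\in\mathcal P$ can be written as $f(0)(1+\varpi^j\varphi)$, with $0\leq j\leq m-2$, $\varphi=\sum_{i=1}^{n-1}\varphi_it^i$ and $\bar\varphi\neq0$. We show that $\Sigma(f)=0$. Choose $r$ with $\bar\varphi_r\neq0$ and $a\in\co_m$ with $\psi(\bar a\bar\varphi_r)\neq1$. The map
\[
g\mapsto g'=(1+\varpi^{m-1-j}aE_{r+1,1})\,g
\]
permutes $\mathcal S$. Since $j+2(m-1-j)\geq m$, only first order terms survive in $f(g'-1)-f(g-1)$. We obtain
\[
f(g'-1)=(1+\varpi^{m-1}Dx^{-1})\,f(g-1),\qquad D=\sum_{i=1}^{n-1}\bar\varphi_i\sum_{u+v=i-1}N^uMN^v .
\]
Here $M=\bar aE_{r+1,1}(1+N)$, and $x\in1+Nk[N]$ is the reduction of $1+\varpi^j\varphi(g-1)$. From $NX=0$ and $XN^{i-1}=E_{1,i+1}$ we get
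\[
\tr(XDx^{-1})=\tr(XD)=\sum_{i=1}^{n-1}\bar\varphi_iM_{i+1,1}=\bar a\bar\varphi_r .
\]
Hence $\Sigma(f)=\psi(\bar a\bar\varphi_r)\Sigma(f)$, and so $\Sigma(f)=0$.
\end{proof}

\subsection{Cuspidal case in degree two}
\begin{proposition}\label{prop:cuspidal}
In case \textup{(b)} of Definition~\ref{def:exceptional}, there is $g\in\G_\ell$ whose centralizer fixes a non-zero vector of $\rho$. Unless $m=1$ and $c\geq2$, we can take $g\in\SL_2(\co_\ell)$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $c>m\geq2$.} Take $A$ and $\xi$ from Lemma~\ref{lem:norm}. Here $\bar t$ is a non-zero nilpotent matrix. Choose $X$ in the orbit of $\rho'$ with $X_{21}=1$. After conjugating $A$ we may assume that $\bar t=\xi(\bar t)E_{12}$. Then $\tr(Xy)=\xi(y)$ for $y=1$ and $y=\bar t$, hence for all $y\in\bar A$. The matrices commuting with $X$ form a field, which does not contain $\bar t$. So Corollary~\ref{cor:transversal} applies to $\chi\circ\det$, and we take $g=1+t$.

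\smallskip
\textbf{Case 2: $m\geq2$ and $c\leq m$.} Now $\rho$ has level $m$, and its orbit consists of matrices of trace zero with no eigenvalue in $k$. So for some $a\in\co_\ell^\times$ the orbit contains the matrix $X$ below, and we define $g$ by
\[
X=\begin{pmatrix}0&\bar a\\1&0\end{pmatrix},\qquad g=\begin{pmatrix}1&-a\\1&1-a\end{pmatrix}\in\SL_2(\co_\ell).
\]
We have $\tr X=\tr(X\bar g)=0$. The diagonal entries of $\bar g$ are different, so $\bar g$ does not commute with $X$. Apply Corollary~\ref{cor:transversal} to $\rho$, with $A=\co_\ell[g]$ and $\phi=1$.

\smallskip
\textbf{Case 3: $m=c=1$.} Now $\rho$ is a cuspidal representation of $\GL_2(k)$. It has dimension $q-1$ and is attached to a non-trivial character $\theta$ of $\mathbb F_{q^2}^\times/k^\times$. Its trace at $y\in\mathbb F_{q^2}\setminus k$ is $-\theta(y)-\theta(y^q)$. Hence the $\mathbb F_{q^2}^\times$-fixed vectors form a space of dimension $((q-1)+2)/(q+1)=1$. Let $g\in\SL_2(\co_\ell)$ lift an element of order $q+1$ of $\mathbb F_{q^2}^\times$. Its centralizer reduces to $\mathbb F_{q^2}^\times$.

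\smallskip
\textbf{Case 4: $m=1$ and $c\geq2$.} Take $A=\co_\ell[t]/(t^2-\varpi^{c-1}t)$ and $g=1+t$. Every unit of $A$ is a scalar multiple of some $1+at$. The value $\chi(\det(1+at))=\chi(1+\varpi^{c-1}a)$ is a non-trivial character of $\bar a\in k$. The cuspidal representation $\rho'$ contains every non-trivial character of the unipotent group $1+k\bar t$, and its central character is $\chi^2$. So $\chi\circ\det$ occurs in $\rho'|_{A^\times}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\GL_n(\co_\ell)$, combine Theorem~\ref{thm:unipotent} with Propositions~\ref{prop:nilpotent} and~\ref{prop:cuspidal}.

Let $\rho_0$ be an irreducible representation of $H=\SL_n(\co_\ell)$ that is trivial on the center $\Z_\ell\cap H$. Extend it to $\Z_\ell H$ trivially on $\Z_\ell$, and let $\rho$ be an irreducible representation of $\G_\ell$ containing the extension. Then $\rho$ is trivial on $\Z_\ell$.

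Suppose that $\rho$ falls under Case 4 above. Then $\chi$ is non-trivial on the $p$-group $1+\varpi\co_\ell$ while $\chi^2$ is trivial on it, so $p=2$. Hence $\chi^2=\chi_0^2$ for a character $\chi_0$ of conductor one. We replace $\rho$ by $\rho'\otimes(\chi_0^{-1}\circ\det)$. This has the same restriction to $H$, is trivial on $\Z_\ell$, and falls under Case 3.

In all cases we now have $g\in H$ such that $C_H(g)$ fixes a non-zero vector of $\rho$. So it fixes a non-zero vector in some irreducible constituent of $\rho|_H$. By Clifford theory this constituent is a $\G_\ell$-conjugate of $\rho_0$. Therefore $\rho_0$ has a non-zero vector fixed by $C_H(g')$, for some $\G_\ell$-conjugate $g'\in H$ of $g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chevalley}}\label{sec:chevalley}

Let $\G$ be as in the theorem, with split maximal torus $\T$, Borel subgroup $\B\supset\T$, roots $\Phi$ and simple roots $\Delta$. Let $x_\alpha(s)$ be the root elements, and let $e_\alpha$, $H_\alpha$ be the usual elements of a Chevalley basis of $\g$. We write $X\in\g$ as $X_0+\sum X_\alpha e_\alpha$, with $X_0\in\ft=\mathrm{Lie}(\T)$. The \emph{support} of $X$ is the set of $\alpha$ with $X_\alpha\neq0$.

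The hypothesis $p>2h$ gives $p\geq5$ and $p>|\Delta|+1$. Hence the Cartan matrix of every subset of $\Delta$ is invertible over $k$. Also $[e_\alpha,e_\gamma]\neq0$ whenever $\alpha+\gamma\in\Phi$. The Killing form is non-degenerate, with $\ft^\perp=\bigoplus_\alpha ke_\alpha$. The center $\Z$ is \'etale, so $\Z_m\to\Z(k)$ is bijective.

\subsection{A normal form}
The first step of the next proof, which moves $X$ into $\ft^\perp$, goes back to Brown \cite{Brown}. We need the additional control of the support.

\begin{lemma}\label{lem:normal}
Every non-zero $X\in\g$ is $\G(k)$-conjugate to an element of $\ft^\perp$ whose support generates the root lattice.
\end{lemma}

\begin{proof}
Choose $X$ in its orbit and $J\subset\Delta$ such that $X_0$ lies in the span of the $H_\beta$ with $\beta\in J$, and such that $|J|$ is minimal. Suppose $J\neq\emptyset$. Then $X_0\neq0$, so $\beta(X_0)\neq0$ for some $\beta\in J$. If $X_\beta=X_{-\beta}=0$, apply $x_\beta(1)$. This preserves $X_0$ and makes $X_\beta$ non-zero. So we may assume $X_{\pm\beta}\neq0$ for one choice of sign. Then $x_{\mp\beta}(s)$ changes $X_0$ by a non-zero constant times $sH_\beta$. A suitable $s$ removes $\beta$ from $J$, which is a contradiction. Hence the orbit meets $\ft^\perp$.

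Now choose $X\in\ft^\perp$ in the orbit so that the lattice $Q$ generated by its support is maximal. Suppose $\Phi\not\subset Q$. Since $\Phi$ is irreducible, $\Phi\setminus Q$ is not orthogonal to $Q$. So there are $\alpha\in\Phi\setminus Q$ and $\gamma$ in the support of $X$ with $(\alpha,\gamma)<0$. Then $\gamma+\alpha\in\Phi$.

Put $X'=\mathrm{Ad}(x_\alpha(1))X$. As $X_0$ and $X_{\pm\alpha}$ vanish, $X'\in\ft^\perp$. In each $\alpha$-string that meets the support of $X$, the lowest root of the support remains in the support of $X'$. Let $\gamma_0$ be this root for the string through $\gamma$. Then $\gamma_0+\alpha$ is a root outside $Q$. So $X_{\gamma_0+\alpha}=0$, and $X'_{\gamma_0+\alpha}$ is a non-zero multiple of $X_{\gamma_0}$. The lattice generated by the support of $X'$ therefore contains $\alpha$. It then contains every string that meets the support of $X$, and hence $Q$. This contradicts maximality.
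\end{proof}

\subsection{Vectors fixed by the torus}
We use the following theorem from \cite{HSTZ}. Let $S$ be a finite simple group of Lie type, other than $\mathrm{PSU}_n(q)$ with $n\geq3$ prime to $2(q+1)$. Then every irreducible representation of $S$ occurs in $\St\otimes\St$, where $\St$ is the Steinberg representation. This applies to $S=\G(k)/\Z(k)$.

\begin{proposition}\label{prop:torus}
Every irreducible representation $\rho$ of $\G_\ell$ that is trivial on $\Z_\ell$ occurs in $\ind_{\T_\ell}^{\G_\ell}(\mathbf 1)$.
\end{proposition}

\begin{proof}
We may assume that $\ell$ is the level $m$ of $\rho$. Let $m=1$. The representation $\St$ occurs in $\ind_{\B_1}^{\G_1}(\mathbf 1)$, and its restriction to $\B_1$ is $\ind_{\T_1}^{\B_1}(\mathbf 1)$. Therefore
\[
\rho\subset\St\otimes\St\subset\St\otimes\ind_{\B_1}^{\G_1}(\mathbf 1)\cong\ind_{\T_1}^{\G_1}(\mathbf 1).
\]

Let $m\geq2$, and choose $X$ in the orbit of $\rho$ as in Lemma~\ref{lem:normal}. An element of $\T(k)$ that fixes $X$ is killed by all roots, so it is central. Likewise an element of $\ft$ that commutes with $X$ is killed by all roots, so it is zero. Hence the stabilizer of $X$ in $\T_m$ is $\Z_m(\T_m\cap\K^1)$, and $\T_m$ is transversal to $X$. Since $X\in\ft^\perp$, the character $\psi_X$ is trivial on $\T_m\cap\K^{m-1}$. Apply Lemma~\ref{lem:transversal} with $\phi=1$.
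\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chevalley}]
(1) Let $\delta^\vee$ be the sum of the positive coroots, and let $a\in\co_\ell^\times$ lift a generator of $k^\times$. Put $t=\delta^\vee(a)$. For every root $\alpha$ we have $\alpha(\bar t)=\bar a^{2\,\mathrm{ht}(\alpha)}\neq1$, because $2h-2<q-1$. Centralizers of semisimple elements in a simply connected group are connected \cite[Theorem~8.1]{Steinberg}. So the centralizer of $\bar t$ in $\G(k)$ is $\T(k)$.

If an element of $\K^j$ commutes with $t$, its leading term is fixed by $\bar t$ and so lies in $\ft$. By induction on $j$, the centralizer of $t$ in $\G_\ell$ is $\T_\ell$. In particular the center of $\G_\ell$ is $\Z_\ell$. By Proposition~\ref{prop:torus}, the class of $t$ has the required property.

(2) For $\ell=1$ take $\pi=\St$. Let $\ell\geq2$. Let $\delta$ be the sum of the positive roots, and choose a character $\chi$ of $\co_\ell^\times$ with $\chi(1+\varpi^{\ell-1}a)=\psi(\bar a)$. Regard $\theta=\chi\circ\delta$ as a character of $\B_\ell$, and put $\pi=\ind_{\B_\ell}^{\G_\ell}\theta$. This representation is trivial on $\Z_\ell$. The longest element $w_0$ of the Weyl group sends $\theta|_{\T_\ell}$ to its inverse. So the term of $w_0$ in Mackey's formula for $\pi\otimes\pi$ is $\ind_{\T_\ell}^{\G_\ell}(\mathbf 1)$. By Proposition~\ref{prop:torus}, it remains only to see that $\pi$ is irreducible. This is a known type of statement (compare \cite{Lusztig}), and we include the short proof.

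We must show that an element $g$ which intertwines $\theta$ lies in $\B_\ell$. By the Bruhat decomposition over $k$, we may assume $g=y\dot w$, with $y\in\K^1$ and $\dot w$ representing an element $w$ of the Weyl group. Restricting to $\T_\ell\cap\K^{\ell-1}$ gives $w\delta\equiv\delta\pmod p$. So $w^{-1}\alpha^\vee$ has height congruent to $1$ modulo $p$ for every $\alpha\in\Delta$. As $p>2h$, all these heights equal $1$, and $w=1$.

By the Iwahori decomposition of $\K^1$, we may now assume that $g\in\K^1$ lies in the unipotent radical of the opposite Borel subgroup. Suppose $g\in\K^j\setminus\K^{j+1}$ with $j<\ell$, and let $Y$ be its leading term. Let $\alpha$ be a positive root of maximal height with $Y_{-\alpha}\neq0$, and put $b=x_\alpha(\varpi^{\ell-1-j}s)$. Then $b^{-1}g^{-1}bg\in\K^{\ell-1}$. Its leading term is $\bar s[e_\alpha,Y]$ if $j<\ell-1$, and $Y-\mathrm{Ad}(x_\alpha(-\bar s))Y$ if $j=\ell-1$. By the choice of $\alpha$, in both cases it lies in $\mathrm{Lie}(\B)$ and has $\ft$-component $\pm\bar sY_{-\alpha}H_\alpha$.

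Hence $g^{-1}bg\in\B_\ell$. Since $\delta(H_\alpha)=2\,\mathrm{ht}(\alpha^\vee)$ is non-zero in $k$, we have $\theta(g^{-1}bg)\neq1=\theta(b)$ for a suitable $s$. This contradiction shows that $g=1$.
\end{proof}

\section{An example over a non-principal local ring}\label{sec:example}

Theorem~\ref{thm:main} does not extend to all finite commutative local rings.

\begin{proposition}
Let $n\geq2$, $s=n^2-n+1$ and $R=k[x_1,\dots,x_s]/(x_1,\dots,x_s)^2$. Then $\GL_n(R)$ has an irreducible representation that is trivial on the center and does not occur in the conjugation representation.
\end{proposition}

\begin{proof}
Since $s\leq n^2-1$, there are linearly independent matrices $X_1,\dots,X_s\in M_n(k)$ of trace zero. They define the character
\[
1+\sum_ix_iY_i\longmapsto\psi\Bigl(\sum_i\tr(X_iY_i)\Bigr)
\]
of the kernel $K$ of $\GL_n(R)\to\GL_n(k)$. This character is trivial on the scalar matrices in $K$. So it occurs in an irreducible representation $\rho$ that is trivial on the center.

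Let $g\in\GL_n(R)$, and let $\mathfrak c\subset M_n(k)$ be the algebra of matrices commuting with the image of $g$ in $\GL_n(k)$. The centralizer of $g$ contains $1+\sum_ix_i\mathfrak c$. If it fixed a non-zero vector of $\rho$, then some simultaneous conjugate of $X_1,\dots,X_s$ would lie in $\mathfrak c^\perp$. This is impossible, since $\dim\mathfrak c\geq n$ gives $\dim\mathfrak c^\perp<s$.
\end{proof}

\end{document}
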